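\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ps}{\operatorname{Ps}}
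\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}

\title[Beyond the Fixed-Root Obstruction]{Eisenstein Cohomology and Critical Values of Langlands--Shahidi $L$-Functions: Beyond the Fixed-Root Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper proves an algebraicity theorem for ratios of critical values of Langlands--Shahidi $L$-functions over a totally real field. It treats every maximal parabolic of a split group whose Levi subgroup is of type $A$. This includes the parabolics with fixed roots, for which the method of Harder and Raghuram is known to be obstructed.

Let $\sigma$ be cohomological and cuspidal, and suppose that $js+1$ is critical in every grade $j$. For a totally odd quadratic character $\eta$, the quotient $L(s,\sigma,r_1\otimes\eta)/L(s+1,\sigma,r_1)$ is an algebraic multiple of an explicit power of $\pi$. This holds for $s\ge5/2$ in general. For essentially self-dual $\sigma$ and all but finitely many $\eta$, it holds down to the central point. The cases include symmetric and exterior squares, Rankin--Selberg products of two odd ranks, the exterior cubes of $\GL_6$, $\GL_7$ and $\GL_8$, and the triple product for $\GL_2\times\GL_3\times\GL_5$.

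The quotient is obtained by integrating an Eisenstein class, defined over the CM field of $\eta$, along a cycle attached to a Hermitian element of the group. The fixed roots raise the degree of the class and the dimension of the cycle by the same amount.
\end{abstract}
\maketitle

\section{Introduction}

This paper compares critical values of Langlands--Shahidi $L$-functions over a totally real field. Deligne's conjecture \cite{Deligne} predicts that, up to algebraic numbers and explicit powers of $\pi$, the critical values of a motive and of its twists by characters of finite order depend only on signs. Harder and Raghuram prove comparisons of this kind for $\GL_n\times\GL_{n'}$ with $nn'$ even \cite{HR}. They use the constant term of an Eisenstein class, which contains the quotient
\[
 \prod_j\frac{L^S(js,\sigma,r_j)}{L^S(js+1,\sigma,r_j)}.
\]
For orthogonal groups see \cite{BR}, and for complex places see \cite{Raghuram,HJG2,RZ}.

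HosseiniJafari has determined the limits of this method at a real place \cite[Theorem~1]{HJ}. A root of the unipotent radical that is fixed by the longest Levi Weyl element contributes a factor $\Gamma_\R$. Its parity condition holds at two consecutive arguments only at a singular point, where there is no cohomology. Among Levi subgroups of type $A$, only the case of \cite{HR} escapes this obstruction.

The parity conditions become compatible if the numerator is twisted by a totally odd quadratic character $\eta$:
\begin{equation}\label{eq:quotient}
 \cR^S(s)=\prod_j\frac{L^S(js,\sigma,r_j\otimes\eta)}{L^S(js+1,\sigma,r_j)}.
\end{equation}
This paper gives \eqref{eq:quotient} a cohomological meaning and proves its algebraicity.

\subsection{Setting}
Let $F$ be totally real. Let $\sigma=\boxtimes_i\sigma_i$ be a cuspidal automorphic representation of $\prod_i\GL_{n_i}(\A_F)$ with central character of finite order. Each $\sigma_i$ is assumed to be regular algebraic after a twist by a real power of $|\det|$. Let $S$ be a finite set of places containing the archimedean places and the places where the data are ramified.

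Let $\widehat M$ be the Levi subgroup of a maximal parabolic in a simple adjoint complex group. Fix a homomorphism $\iota:\prod_i\GL_{n_i}(\C)\to\widehat M$ that is surjective on derived groups. Write $r_j$ for the pullback of the representation on grade $j$ of the nilradical. Up to duality on each factor and twists by characters, $r_1$ can be any of the following \cite{ShahidiBook}.
\[
\begin{array}{lll}
\toprule
r_1&\text{Ranks}&\text{Ambient type}\\
\midrule
\Std\otimes\Std&(n,n')&A\\
\Sym^2,\ \Lambda^2&n&C,\ D\\
\Std\otimes\Sym^2&(n,2),\ (2,3)&B,\ F_4\\
\Std\otimes\Lambda^2&(n,4),\ (2,5),\ (2,6),\ (2,7),\ (3,5),\ (4,5)&D,\ E_6,\ E_7,\ E_8\\
\Std\otimes\Std\otimes\Std&(2,2,n),\ (2,3,3),\ (2,3,4),\ (2,3,5)&D,\ E_6,\ E_7,\ E_8\\
\Lambda^3&6,\ 7,\ 8&E_6,\ E_7,\ E_8\\
\Sym^3&2&G_2\\
\bottomrule
\end{array}
\]
Adding a factor $\GL_1$ twists $r_j$ by $\chi^j$, for any character $\chi$ of finite order.

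At a real place, $\C^\times$ acts on $r_j$ by characters $(z/\bar z)^h$ with $h\in\frac12\Z$. A number $t$ is \emph{critical} for $r_j$ if $t+h\in\Z$ for all these exponents, and the archimedean factor at $t$ and its dual at $1-t$ are finite. Call $s>0$ \emph{upper critical} if $js+1$ is critical for $r_j$ in every grade $j$. Then $js$ is critical for $r_j\otimes\eta$. For $\Std\otimes\Std$, $\Sym^2$ and $\Lambda^2$ there is only one grade.

Let $\theta\ge0$ be the least number such that the eigenvalues of $r_1$ on the Satake parameters are at most $q_v^\theta$ in absolute value. Since $r_j$ is a quotient of $r_1^{\otimes j}$, its bound is at most $j\theta$. One always has $\theta<3/2$ \cite{LRS}. Call $\sigma$ \emph{essentially self-dual} if each $\sigma_i$ is so. In that case $\theta=0$, by \cite[Theorem~2.1.1]{BLGGT} and \cite{Patrikis}. Finally, put
\[
 e=[F:\Q]\,\frac{\dim r_1+n_{\rm fix,1}}2,
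\]
where $n_{\rm fix,1}$ is the number of roots of grade one fixed by the longest Levi Weyl element.

\subsection{Main theorems}

\begin{introtheorem}[Twisted adjacent values]\label{thm:one}
Let $s$ be upper critical and let $\eta$ be a quadratic Hecke character that is odd at every real place. Then
\[
 \frac{L^S(s,\sigma,r_1\otimes\eta)}{L^S(s+1,\sigma,r_1)}\in\pi^{-e}\,\Qb
\]
in each of the following cases.
\begin{enumerate}
\item $s>1+\theta$. In particular this covers every $s\ge5/2$.
\item $\sigma$ is essentially self-dual, and $\eta$ lies outside a finite set depending on $\sigma$ and $\iota$.
\end{enumerate}
\end{introtheorem}

Varying $\eta$ links the critical values of all quadratic twists.

\begin{introtheorem}[One period for each sign]\label{thm:two}
Let $s>1+\theta$ be upper critical and let $m=s+1-k$ with $k\in\Z_{\ge0}$. Assume that $m>1+\theta$, or that $m=1/2$ and $\sigma$ is essentially self-dual. Let $\xi$ be a Hecke character with $\xi^2=1$ and $\xi_v(-1)=(-1)^k$ at every real place. Then
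\[
 L^S(m,\sigma,r_1\otimes\xi)\in\pi^{-ke}\,L^S(s+1,\sigma,r_1)\,\Qb .
\]
\end{introtheorem}

These are the relations, with the powers of $\pi$, that Deligne's conjecture predicts. Here is one instance.

\begin{corollary}[The exterior cube of $\GL_6$]\label{cor:cube}
Let $\sigma$ be essentially self-dual on $\GL_6/\Q$, with exponents $\pm a_1,\pm a_2,\pm a_3\in\frac12+\Z$ and $a_1>a_2>a_3>0$. Suppose that $h=\min(a_3,|a_1-a_2-a_3|)\ge5/2$, and let $\chi$ be a Dirichlet character. There are $c^+,c^-\in\C^\times$ such that
\[
 L^S(m,\sigma,\Lambda^3\otimes\chi\xi)\in\pi^{10m}c^{\pm}\,\Qb,
 \qquad \pm1=(-1)^{m-1/2}\xi(-1),
\]
for every critical $m=\frac12,\frac32,\dots,h$ and every $\xi$ with $\xi^2=1$.
\end{corollary}

The proof takes place over the CM extension $E/F$ attached to $\eta$. We form an Eisenstein class from the base change of $\sigma$. Its Kostant degree exceeds the middle degree by the number of fixed roots at each place, and this is exactly the excess needed to integrate it over a Hermitian cycle. The integral is the product of $\cR^S(s)$, a power of $\pi$, and a unitary period on the Levi subgroup. The Levi period and the whole integral are both algebraic for topological reasons. No multiplicity-one theorem is available for the ambient group, so an $L^p$ estimate takes the place of the Manin--Drinfeld principle.

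\begin{remark}[Relation to earlier work]
The idea of integrating Eisenstein classes over cycles goes back to Harder \cite{Harder}. The integrals used here are intertwining periods in the sense of Jacquet, Lapid and Rogawski \cite{JLR}. For the ambient group $\GL_N$, the twisted quotient \eqref{eq:quotient} appears in the analytic theory of Lapid--Rogawski, Offen and Feigon--Lapid--Offen \cite{LR,Offen,FLO}. Hironaka's spherical functions \cite{Hironaka} and the factorization of cuspidal unitary periods \cite{Jacquet,FLO} are essential inputs. The archimedean calculation uses a rank-one factorization, as in \cite{HR,RZ}.

Several cases of small rank are classical; see \cite{GH} for triple products of modular forms. When a cohomological transfer of $\sigma$ is available, \cite{HR} can be applied to it, as is done for triple products in \cite{CCDR}. For cross ratios of Rankin--Selberg values see \cite{Chen}. The theorems above use no transfer other than quadratic base change. For exterior cubes, and for symmetric and exterior squares with $n\ge4$, the archimedean exponents are repeated, so a transfer would never be cohomological.
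\end{remark}

\subsection{Arithmetic questions left open}
The theorems give algebraicity, without a reciprocity law, and do not identify the common period with a motivic one. For $\sigma$ that is not essentially self-dual they omit the points $s\le1+\theta$. The restriction to type $A$ comes from the factorization of unitary periods. In particular, the half-spin parabolics of \cite{HJ} are not treated.

Section~\ref{sec:finite} develops the local integrals at finite places. Section~\ref{sec:real} computes the archimedean period on cohomology. Section~\ref{sec:global} proves the algebraicity of \eqref{eq:quotient}. Section~\ref{sec:grades} separates the grades and deduces the main theorems.

\section{Hermitian elements and unitary periods}\label{sec:finite}

The quotient \eqref{eq:quotient} is the unramified value of an integral over the Hermitian elements of the ambient group. This section computes that value and selects the auxiliary places used later. \emph{Algebraic} always means defined over, or valued in, $\Qb$. Parabolic induction is normalized.

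\subsection{The ambient group}

\begin{lemma}\label{lem:ambient}
We may assume that $M=\prod_i\GL_{n_i}$ is the Levi subgroup of a maximal parabolic $P=MU$ of a split group $G$ whose graded representations are the $r_j$. We may also assume that $G$ has connected center and simply connected, almost simple derived group.
\end{lemma}

\begin{proof}
If $\iota$ kills $\SL_{n_i}$, replace $\sigma_i$ by its central character. Put $M_0=\prod_i\GL_{n_i}$. Let $G_1$ be the simply connected group dual to the given adjoint group, with Levi $M_1$ and maximal torus $T_1$. The dual $p:M_1\to M_0$ of $\iota$ is an isomorphism on derived groups. Embed $Z(G_1)$ in $Z(M_0)\times T_1$ by $z\mapsto(p(z),z)$, and form the central product
\[
 G=(G_1\times Z(M_0)\times T_1)/Z(G_1).
\]
Its Levi $M$ maps onto $M_0$ by $(m,z,t)\mapsto p(m)z$, with central kernel. The kernel is a torus, because $Z(M)$ is connected and $Z(M_0)$ lifts to it. A central extension of $M_0$ by a split torus splits. Extend $\sigma$ trivially to the new factors $\GL_1$.
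\end{proof}

Fix a pinning of $G$ extending the standard one of $M$, with Borel subgroup $B=TN$ and Weyl group $W$. Write $\Psi_P$ for the set of roots of $U$, $d_P=|\Psi_P|$, and $\gamma$ for the fundamental weight of the omitted simple root $\alpha_P$, taken in the span of the roots. The grade of $\beta$ is $j(\beta)=\langle\gamma,\beta^\vee\rangle$. Let $w$ be the longest element of $W_M$, let $\cF\subset\Psi_P$ be the set of roots fixed by $w$, and put $n_{\rm fix}=|\cF|$. These roots are pairwise strongly orthogonal \cite[Lemma~A.1]{HJ}. By Lemma~\ref{lem:ambient} there is $\varrho\in X^*(T)$ pairing to $1$ with every simple coroot. There is also $x_0\in T(\Z)$ with $\alpha(x_0)=-1$ for every simple root $\alpha$.

Let $E/F$ be the extension attached to $\eta$. The pinning defines a transpose $g\mapsto{}^tg$ fixing $T$ pointwise. Put
\[
 g^*={}^t\bar g,\qquad X=\{x\in\operatorname{Res}_{E/F}G:x^*=x\},\qquad x\cdot g=g^*xg.
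\]
The stabilizer $H_x$ is an $F$-form of $G$ with anisotropic center. For a standard parabolic $R=LU_R$, put $X_L=X\cap\operatorname{Res}_{E/F}L$. The map $(y,u)\mapsto y\cdot u$ identifies $X_L\times\operatorname{Res}_{E/F}U_R$ with an open subset $X_R$ of $X$. Thus $X_M$ is a product of spaces of Hermitian matrices, and its stabilizers $M_y$ are products of unitary groups.

\subsection{Open-orbit integrals and spherical functions}
Let $v$ be a finite place of $F$ and $K_v=G(\cO_{E_v})$. Give groups of integral points volume one. The invariant measure on $X_L(F_v)$ is $|a|^{2\rho_L}da\,dn$ on the open set of elements $a\cdot n$, where $a\in T(F_v)$ and $n\in(N\cap L)(E_v)$.

Let $\tau$ be a smooth representation of $L(E_v)$. Let $(\alpha_y)_{y\in X_L(F_v)}$ be an \emph{equivariant family} of linear forms on it, meaning that $\alpha_{y\cdot l}=\alpha_y\circ\tau(l)$. For $f$ in the representation induced from $\tau$ and $\Phi\in C_c^\infty(X(F_v))$, put
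\begin{equation}\label{eq:J}
 J(f,\Phi)=\int_{K_v}\int_{X_L(F_v)}\int_{U_R(E_v)}
 \alpha_y(f(k))\,|y|^{\rho_R}\,\Phi(y\cdot uk)\,du\,dy\,dk.
\end{equation}
Where it converges absolutely, this pairing is $G(E_v)$-invariant and compatible with induction in stages.

Given $\varphi\in\tau$ and $\Phi^L\in C_c^\infty(X_L(F_v))$, define $\Phi$ on $X_R$ by $\Phi(y\cdot u)=C|y|^{-\rho_R}\Phi^L(y)1_{U_R(\cO_{E_v})}(u)$, and extend it by zero. For a small compact open subgroup $K'$ fixing $\Phi$, let $f$ be supported on $R(E_v)K'$ and equal to $\varphi$ on $K'$. For a suitable $C\in\Q^\times$, these \emph{open-cell data} satisfy
\begin{equation}\label{eq:cell}
 J(f,\Phi)=\int_{X_L(F_v)}\alpha_y(\varphi)\Phi^L(y)\,dy .
\end{equation}

Now let $v$ be odd and unramified in $E$, with uniformizer $\varpi$ and residue cardinality $q$. For an unramified character $\chi$ of $T(F_v)$ put
\[
 z_\alpha=\chi(\alpha^\vee(\varpi)),\qquad
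 c^L(\chi)=\prod_{\alpha>0\text{ in }L}\frac{1-q^{-1}z_\alpha}{1-\eta_v(\varpi)z_\alpha}.
\]
Let $I(\chi)$ be the principal series of $G(E_v)$ induced from $\chi\circ\mathrm{Norm}$, with spherical vector $f^\circ$. Let $J_\chi$ be \eqref{eq:J} for $R=B$ and the family $a\mapsto\chi(a)\eta_v(\varrho(a))$. It converges for sufficiently dominant $\chi$.

\begin{proposition}[Spherical functions]\label{prop:spherical}
There is a $K_v$-invariant function $\Omega(x;\chi)$ on $X(F_v)$ such that
\[
 J_\chi(f^\circ,\Phi)=c^G(\chi)\int\Phi(x)\Omega(x;\chi)\,dx,
 \qquad \int_{X(\cO_v)}\Omega(x;\chi)\,dx=1 .
\]
For each $x$ it is a $W$-invariant Laurent polynomial in $\chi$ with algebraic coefficients.
\end{proposition}

For products of general linear groups this is Hironaka's theorem at inert places \cite{Hironaka}; see also \cite{LO,Offen}. At split places it follows from the formulas of Gindikin--Karpelevich and Macdonald. In both cases the $\Omega(x;\cdot)$ run through nonzero multiples of the Hall--Littlewood polynomials, so they span the invariant Laurent polynomials. Write $\Omega^L$ for the function attached to a Levi subgroup $L$.

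\begin{proof}
It suffices to treat $K_v$-invariant algebraic $\Phi$. Grouping the points $a\cdot n$ by the valuation $\mu\in X_*(T)$ of $a$ writes $J_\chi(f^\circ,\Phi)$ as a series $\sum_\mu C_\mu\chi(\mu(\varpi))$ with algebraic coefficients. For a dominant weight $\lambda$, the number $\lambda(a)$ is a matrix coefficient of $a\cdot n$. Hence $\langle\lambda,\mu\rangle$ is bounded below on the support of the series. The same holds for the series $J_\chi(f^\circ,\Phi)/c^G$, expanded in the $z_\alpha$ with $\alpha>0$.

Let $R=LU_R$ be the standard parabolic with the single simple root $\alpha$. Then $L$ is the product of $\GL_2$ and a torus. Induction in stages and the case of $\GL_2$ give
\[
 \frac{J_\chi(f^\circ,\Phi)}{c^L(\chi)}
 =\int_{X_L(F_v)}\Omega^L(y;\chi)\,|y|^{\rho_R}\int_{U_R(E_v)}\Phi(y\cdot u)\,du\,dy .
\]
The matrix coefficients of $y$ on the $U_R$-invariants of any representation of $G$ are matrix coefficients of $y\cdot u$. So the integrand has compact support in $y$ once the valuations of the characters of $L$ are fixed. Each such piece is an $s_\alpha$-invariant Laurent polynomial. The series $c^L/c^G$ has the same property, because $s_\alpha$ permutes the other positive roots.

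The coefficients of $J_\chi(f^\circ,\Phi)/c^G$ are therefore $W$-invariant, and the lower bounds force finite support. For $\Phi=1_{X(\cO_v)}$ the support lies in the positive coroot cone, whose only nonempty $W$-invariant subset is $\{0\}$. The constant term is the volume of $T(\cO_v)\times N(\cO_{E_v})$, which is one.
\end{proof}

A \emph{Hecke operator} at $v$ is a compactly supported, right $K_v$-invariant function $\sT$ on $G(E_v)$. By invariance,
\begin{equation}\label{eq:hecke}
 J_\chi(\sT f^\circ,\Phi)=c^G(\chi)\int\Phi\cdot\sT\Omega(\,\cdot\,;\chi).
\end{equation}

\begin{lemma}[Descent to a Levi subgroup]\label{lem:descent}
Let $\chi_0$ be algebraic. Suppose that $f^\circ$ generates $I(\chi_0)$ and that $c^G/c^L$ is finite at $\chi_0$. Let $\sT_L$ be an algebraic Hecke operator of $L$ with $\sT_L\Omega^L(\,\cdot\,;\chi_0)\ne0$, and let $\varphi^\circ$ be the spherical vector for $L$. Then there is an algebraic $\sT$ such that $\sT f^\circ\in I(\chi_0)$ belongs to algebraic open-cell data $(\sT f^\circ,\Phi)$ with $\varphi=\sT_L\varphi^\circ$, and
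\[
 \int\Phi\cdot\sT\Omega(\,\cdot\,;\chi_0)\ne0 .
\]
\end{lemma}

\begin{proof}
Choose an algebraic $\Phi^L$ pairing nontrivially with $\sT_L\Omega^L(\,\cdot\,;\chi_0)$. Form the open-cell data $(f_\chi,\Phi)$ for variable $\chi$. Since $f^\circ$ is a generator at $\chi_0$, we can write $f_\chi=\sum_ip_i(\chi)\sT_if^\circ$ with algebraic $\sT_i$ and rational functions $p_i$ over $\Qb$ that are regular at $\chi_0$. By \eqref{eq:cell} and \eqref{eq:hecke},
\[
 \int\Phi^L\cdot\sT_L\Omega^L=\frac{c^G}{c^L}\sum_ip_i\int\Phi\cdot\sT_i\Omega
\]
as rational functions of $\chi$. Take $\sT=\sum_ip_i(\chi_0)\sT_i$.
\end{proof}

\subsection{Factorization on the Levi subgroup}
Until the end of Section~\ref{sec:global}, assume that $\sigma_i\not\simeq\sigma_i\otimes\eta$ for every $i$. This excludes finitely many $\eta$, and the base change $\Sigma$ of $\sigma$ to $M(\A_E)$ is then cuspidal \cite{AC}. Let $\Xi$ be the group of characters generated by the $\eta\circ\det_i$. At an unramified place write $\chi_v$ for an inducing character of $\sigma_v$. It is algebraic \cite{Clozel}.

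\begin{theorem}[Jacquet; Feigon--Lapid--Offen]\label{thm:FLO}
There are nonzero equivariant families $(\alpha_{v,y})_{y\in X_M(F_v)}$ of continuous linear forms on $\Sigma_v$ with the following properties.
\begin{enumerate}
\item For factorizable $\varphi\in\Sigma$ and $\Phi\in C_c^\infty(X_M(\A_F))$,
\[
 \int_{M(E)\backslash M(\A_E)}\varphi(m)\sum_{y\in X_M(F)}\Phi(y\cdot m)\,dm
 =\sum_{\psi\in\Xi}\prod_v\int\psi_v(y)\alpha_{v,y}(\varphi_v)\Phi_v(y)\,dy .
\]
\item For almost all $v$, $\alpha_{v,y}(\varphi_v^\circ)=\Omega^M(y;\chi_v)$.
\item For $t$ in the center of $M(F_v)$, $\alpha_{v,ty}=\omega_{\sigma_v}(t)\eta_v(\varrho(t))\,\alpha_{v,y}$.
\end{enumerate}
\end{theorem}

By \cite[Theorem~10.2]{FLO}, which rests on \cite{Jacquet}, the period of $\varphi$ over $M_y$ is a fixed nonzero multiple of $\prod_v\alpha_{v,y}(\varphi_v)$. The rational orbits in $X_M$ correspond bijectively to the adelic orbits on which $\Xi$ is trivial. Summing over them and rescaling gives (1); compare \cite{BP}. Part (2) is the comparison of these functionals with open periods \cite{Offen,FLO}. Our choice of $\varrho$ may differ from the transfer factor of those papers by an element of $\Xi$, which only relabels the sum in (1). Part (3) is clear for norms, and at almost all places it follows from (2). The factorization and weak approximation then give it everywhere.

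From now on $S$ contains the even places, the places ramified in $E$, and the exceptions to (2). Let $I_v(s)$ be induced from $\Sigma_v|\cdot|^{s\gamma}$, and let $J_v$ be \eqref{eq:J} for the family $|y|^{s\gamma}\alpha_{v,y}$. For $v\notin S$ put $\chi_s=\chi_v|\cdot|^{s\gamma}$, so that $I_v(s)=I(\chi_s)$. Induction in stages and \eqref{eq:hecke} give, for large $\operatorname{Re}s$,
\begin{equation}\label{eq:unramified}
 J_v(\sT f^\circ,\Phi)=\prod_j\frac{L_v(js,\sigma,r_j\otimes\eta)}{L_v(js+1,\sigma,r_j)}
 \int\Phi\cdot\sT\Omega(\,\cdot\,;\chi_s).
\end{equation}
Indeed, the product is $c^G/c^M$. After division by $c^M$, both sides of \eqref{eq:hecke} are series in $q^{-s}$ whose coefficients are Laurent polynomials in $\chi$, so we may specialize to $\chi_v$.

\subsection{Auxiliary places}
Fix an upper critical $s>\theta$. In this subsection $z_\alpha$ refers to $\chi_s$. Then $|z_\beta|<1$ for $\beta\in\Psi_P$.

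\begin{definition}
A place $v\notin S$ has \emph{type I} if $I_v(s)$ is irreducible and not unitarizable. It has \emph{type II} if $\sigma_v$ is tempered and there is an algebraic Hecke operator $\sT_v$ that kills the spherical vector of the Langlands quotient of $I_v(s)$ and satisfies $\sT_v\Omega(\,\cdot\,;\chi_s)\ne0$.
\end{definition}

\begin{proposition}[Existence of auxiliary places]\label{prop:auxiliary}
If $s>1+\theta$, every $v\notin S$ has type I. If $\sigma$ is essentially self-dual, there is a finite extension $F'/F$ such that infinitely many places have type I or II whenever $E\not\subset F'$. For $s=1/2$, one extension $F'$ serves for all quadratic twists of $r_1$.
\end{proposition}

\begin{proof}
The parameters of $I(\chi_s)$ over $E$ are $(z'_\alpha,q')=(z_\alpha,q)$ at a split place and $(z_\alpha^2,q^2)$ at an inert place. Since $G$ has connected center, Kato's criteria \cite{Kato} read as follows. The principal series is irreducible if no root has $z'_\alpha=q'$. It is generated by $f^\circ$ if no positive root has $z'_\alpha=q'$. Levi roots have $q'^{-1}<|z'_\alpha|<q'$, because $\Sigma_v$ is generic and unitary.

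\emph{Deformation.} Suppose that $I_v(s')$ is irreducible for all $s'\ge s$, and that $\sigma_v$ is tempered or $s>1+\theta$. We show that $v$ has type I. If $I_v(s)$ is unitary, some $u\in W$ carries its inducing character to the inverse of the complex conjugate. We claim that $u\gamma=-\gamma$. In the tempered case the real exponent is $s\gamma$, so this is clear. If $s>1+\theta$, make the real exponent $M$-dominant. Its coordinate at $\alpha_P$ exceeds $1$, and its other simple coordinates lie in $[0,1)$. Hence $-w_G$ fixes $\alpha_P$ and $u\in w_GW_M$, where $w_G$ is the longest element of $W$. This proves the claim.

It follows that the spherical function of $I_v(s')$ defines a nondegenerate invariant Hermitian form for every $s'\ge s$. The signature is constant at each finite level, so the form stays positive. This is impossible, since the spherical function is unbounded for large $s'$. If $s>1+\theta$, then $|z_\beta|<q^{-1}$ on $\Psi_P$, and the first assertion follows.

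\emph{Choice of places.} Let $\sigma$ be essentially self-dual and let $\ell$ be an odd prime. The Galois representations of the $\sigma_i$ \cite[Theorem~2.1.1]{BLGGT} and the cyclotomic character give a Hodge--Tate $\ell$-adic representation whose Frobenius eigenvalues include $q$ and all $z_\alpha$. Only integral Tate twists are needed, by the integrality condition on $s$. Let $F'$ be the field cut out by its reduction. If $v\nmid\ell$ splits in $F'$, all these eigenvalues are congruent to $1$. Thus
\begin{equation}\label{eq:signs}
 z_\alpha\notin\{-1,-q,-q^{-1}\}\qquad\text{for every root }\alpha .
\end{equation}
The Hodge--Tate weights attached to the numbers $qz_\beta^2$ are odd. By Sen's theorem \cite{Sen}, the function $\prod_{j(\beta)=1}(qz_\beta^2-1)$ is therefore not identically zero on the image of $\operatorname{Gal}(\overline F/F')$. This image is a pro-$\ell$ group. If $E\not\subset F'$, it is also the image of the elements that are nontrivial on $E$. Chebotarev's theorem gives infinitely many inert $v$ satisfying \eqref{eq:signs} and $qz_\beta^2\ne1$ in grade one. For $s=1/2$ a quadratic twist changes only signs in odd grades, where $|z_\beta|=q^{-j(\beta)/2}$, so it preserves these conditions.

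\emph{The two types.} Take such a place. Reducibility at $s'$ requires $j(\beta)s'=1$ for some $\beta$, and $s\in\frac12\Z$. So if no $z_\beta$ equals $q^{-1}$, then $I_v(s')$ is irreducible for all $s'\ge s$, and $v$ has type I.

Otherwise follow a minimal gallery from the positive to the negative chamber, and stop before the first wall with $z_\beta=q^{-1}$. This gives a $W$-conjugate $\chi_0$ of $\chi_s$ for which a simple root $\alpha$ has $z_\alpha=q^{-1}$ and no positive root has parameter $\pm q$ or $-1$. Thus $f^\circ$ generates $I(\chi_0)$ and every factor of $c^G$ is finite there.

Let $L$ be the Levi subgroup of $\alpha$. Its principal series contains a twisted Steinberg representation, consisting of the vectors $\varphi$ with $\int\varphi(k)\,dk=0$. At $y=1$, the integral $J_{\chi_0}$ for $L$ is the linear form
\[
 \varphi\longmapsto\int\varphi(k)\,\eta_v\bigl((1\cdot k^{-1})_{11}\bigr)\,dk .
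\]
The sign is not constant, since the form $a\bar a+b\bar b$ takes valuations $0$ and $1$ on primitive vectors. So this linear form is nonzero on the Steinberg representation. Choose $\sT_L$ with $\sT_L\varphi^\circ$ in that subrepresentation and $\sT_L\Omega^L\ne0$, and apply Lemma~\ref{lem:descent}. The vector $\sT f^\circ$ lies in a subrepresentation with no spherical vector, so $\sT$ kills the spherical vector of the spherical quotient. Since $\Omega$ is $W$-invariant, $v$ has type II.
\end{proof}

\section{Real places: fixed roots and the period on cohomology}\label{sec:real}

At a real place, each exchanged pair of roots contributes an intertwining integral and each fixed root contributes an integral over two discs. The two discs add, rather than cancel, exactly under the parity condition for criticality.

\subsection{The archimedean period}
Fix a real place and an embedding of $E$ above it. Write $G,M,T$ for the groups of complex points. Put $K=\{g:g^*g=1\}$ and $D=G/K$. Let $A=\exp\mathfrak a$ be the connected split part of $T$. Let $\mathfrak a^-$ be the $(-1)$-eigenspace of $w$, and put $A^-=\exp\mathfrak a^-$ and $k=\dim\mathfrak a^-$.

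The parameter $\phi$ of $\sigma_v$ satisfies $\phi(z)=(z/\bar z)^\nu$, where $\nu$ is strictly $M$-dominant and $w\nu=-\nu$. For the element $\mathrm j\in W_\R$ outside $\C^\times$, $\phi(\mathrm j)$ normalizes the dual torus and induces $w$ \cite[\S3.3]{HJ}. For $\beta\in\cF$, let $\epsilon_\beta=\pm1$ be its action on the root line of $\beta^\vee$. An exchanged pair contributes $\Gamma_\C(t+|\langle\nu,\beta^\vee\rangle|)$. A fixed root contributes $\Gamma_\R(t)$ or $\Gamma_\R(t+1)$, according to its sign. Upper criticality therefore says that $j(\beta)s+\langle\nu,\beta^\vee\rangle\in\Z$ on $\Psi_P$, and that
\begin{equation}\label{eq:critical}
 |\langle\nu,\beta^\vee\rangle|>j(\beta)s\quad(\beta\in\Psi_P\setminus\cF),
 \qquad \epsilon_\beta=-(-1)^{j(\beta)s}\quad(\beta\in\cF).
\end{equation}

Choose $\kappa=s\gamma+\kappa_0$, with $\kappa_0\in X^*(G)\otimes\Q$, such that $\nu+\kappa-\rho\in X^*(T)$. The same $\kappa$ works at all real places, because the weights $\nu$ at different places are congruent modulo $X^*(T)$. By \eqref{eq:critical}, $\nu+\kappa$ is regular, and it is conjugate under $w$ to $-\nu+\kappa$. Let $\lambda+\rho$ be the dominant conjugate of $-\nu-\kappa$, and put
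\[
 V=V_\lambda\otimes\overline{V_\lambda},\qquad \zeta(t)=t^{\nu+\kappa}\,\bar t^{\,-\nu+\kappa}.
\]
The representation induced from $\Sigma_v|\cdot|^\kappa$ is the principal series $I_B(\zeta)$.

Let $B'\supset T$ be a Borel subgroup whose roots include $\cF$. Relative Lie algebra cochains of $I_{B'}(\zeta)\otimes V$ are $V$-valued forms on $D$ that transform under $B'$ by a character. Evaluation at the base point gives this finite-dimensional complex an algebraic structure. By the theorems of Kostant and Delorme \cite[III.3.3]{BW},
\begin{equation}\label{eq:delorme}
 H^\bullet(\mathfrak g,K;I_{B'}(\zeta)\otimes V)=\omega_{B'}\wedge\Lambda^\bullet\mathfrak a_\C^*,
\end{equation}
where $\omega_{B'}$ is an algebraic Kostant cocycle. Its degree is the number of positive terms among $\langle\pm\nu+\kappa,\alpha^\vee\rangle$, for $\alpha$ a root of $B'$. A fixed root contributes two, and every other root contributes one. The degree is thus $\dim_\C N+n_{\rm fix}$. We take $\omega_B=\omega_P\wedge\omega_M$, where $\omega_P$ is a Kostant cocycle for $P$, of degree $d_P+n_{\rm fix}$, and $\omega_M$ is the corresponding generator for $M$.

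Let $\cO=x_0\cdot G$. For $x\in\cO$ put $D_x=\{gK:x\cdot g\in K\}$, the symmetric space of $H_x$. The group $H_x$ is connected, because the derived group of $K$ is simply connected. So the $D_x$ have a $G$-equivariant system of orientations. Define $b_x:V\to\C$ by $b_x(a\otimes a')=(xa,a')$, using the bilinear form for which ${}^tg$ is adjoint to $g$. Then $b_{x\cdot g}=b_x\circ g$.

Use the Riemannian measures given by a rational invariant form, and give compact groups volume one. Let $\omega$ be a cochain of degree $\dim D_x$, and let $x\in\cO\cap K$. Evaluating $\omega$ on the oriented unit polyvector of $D_x$ and applying $b_x$ gives a vector $\omega_x$ of the representation. The archimedean form of \eqref{eq:J} is
\begin{equation}\label{eq:LambdaG}
 \Lambda_G(\omega)=\sum_{x\in(X_M\cap\cO)/M}\ \int_{M_x\backslash H_x}\alpha_x(\omega_x(h))\,dh,
\end{equation}
with representatives $x$ chosen in $K$.

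Let $\mathcal X$ be the set of elements of $X_M\cap K$ that are antidiagonal in every block. Since $x_0$ has alternating signs in each block, there is $x_1\in\mathcal X\cap\cO$ with entries $0,\pm1$. For a cochain $\omega$ on $M$, put $\Lambda_M(\omega)=\alpha_{x_1}(\omega_{x_1})$. An invariant linear form applied to a cochain of top degree on $D_x$ kills coboundaries, so $\Lambda_G$ and $\Lambda_M$ are defined on cohomology.

\begin{theorem}[The period on cohomology]\label{thm:real}
Let $s$ be upper critical. Then $\dim D_x=\dim_\C N+n_{\rm fix}+k$. The linear form $y\mapsto\Lambda_M(\omega_M\wedge y)$ on $\Lambda^k\mathfrak a_\C^*$ is nonzero, and there is $c\in\Qb^\times$ with
\[
 \Lambda_G(\omega_B\wedge y)=c\,\pi^{(d_P+n_{\rm fix})/2}\,\Lambda_M(\omega_M\wedge y).
\]
If the vectors $\omega_x$ are extended to flat sections in $s$, the integrals \eqref{eq:LambdaG} converge absolutely and are holomorphic for $\operatorname{Re}s>0$.
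\end{theorem}

The proof follows two lemmas on signs.

\subsection{Signs on the fixed lines}

\begin{lemma}\label{lem:noncompact}
Let $n$ normalize $T$ and induce $w$. Suppose that $n$ is conjugate to an element of $T$ acting by $-1$ on all simple root lines. Then $\Ad(n)=-1$ on the root line of every $\beta\in\pm\cF$. The same statement holds in the dual group.
\end{lemma}

\begin{proof}
A principal $\mathfrak{sl}_2$ shows that the $(-1)$-eigenspace of the involution $\Ad(n)$ contains a regular semisimple element. Hence every Cartan subspace has abelian centralizer. Choose a Cartan subspace containing $\mathfrak a^-_\C$. It lies in the centralizer of $\mathfrak a^-_\C$, whose derived algebra is the product of the $\mathfrak{sl}_2$'s of the fixed roots. If $\Ad(n)$ were $+1$ on one of these root lines, it would be trivial on that $\mathfrak{sl}_2$. That factor would then centralize the Cartan subspace, a contradiction.
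\end{proof}

\begin{lemma}[The Levi functional and the Weil sign]\label{lem:sign}
Realize $\Sigma_v$ as the principal series induced from $t^\nu\bar t^{-\nu}$. Then $\alpha_y=0$ unless $y\in\mathcal X\cdot M$. For $x\in\mathcal X$,
\[
 \alpha_x(\varphi)=\vartheta(x)\int_{K\cap M_x}\varphi(h)\,dh,\qquad\vartheta(x)\ne0,
\]
and $\vartheta(x\beta^\vee(-1))=-\epsilon_\beta\,\vartheta(x)$ for $\beta\in\cF$.
\end{lemma}

\begin{proof}
The only involution in $W_M$ carrying the inducing character to its Galois conjugate is $w$. By the bound of Aizenbud and Lapid in the appendix to \cite{FLO}, the space of $M_y$-invariant linear forms is zero unless $y\in\mathcal X\cdot M$, and then has dimension at most one. For $x\in\mathcal X$, the group $B\cap M_x$ is a minimal parabolic of $M_x$, and the displayed integral is a nonzero invariant linear form. This defines $\vartheta$. Equivariance gives $\vartheta(x\cdot t)=t^\nu\bar t^{-\nu}\vartheta(x)$ for $t\in T\cap K$. These translations and the central signs act transitively on $\mathcal X$, so $\vartheta$ vanishes nowhere.

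Let $M_1\simeq\prod\GL_2\times\prod\GL_1$ be the Levi subgroup of $M$ whose blocks are the $w$-orbits of indices. Its center is $T^w$. The representation $\sigma_v$ is induced from a discrete series of $M_1(\R)$; let $\omega_1$ be the central character of that discrete series. Choose $\varrho'\in W_M\varrho$ pairing to $1$ with the positive coroot of each $\GL_2$. We claim that
\begin{equation}\label{eq:theta}
 \vartheta(xt)=\omega_1(t)\varrho'(t)\vartheta(x)\qquad(t\in T^w,\ t^2=1).
\end{equation}
For central $t\in M$ this is Theorem~\ref{thm:FLO}(3). The remaining generators are the elements $t$ equal to $-1$ in one block $\{i,wi\}$. Then $xt=x\cdot t'$, where $t'$ is $-1$ at $i$ only. So the ratio is $(-1)^{2\nu_i}$. Since $\omega_1(t)=(-1)^{2\nu_i+1}$ and $\varrho'(t)=-1$, this proves \eqref{eq:theta}.

For $\beta\in\cF$, the coroot $\beta^\vee$ is a character of $\widehat M_1$, and $\beta^\vee(\phi(\mathrm j))=\omega_1(\beta^\vee(-1))$. The element $\varrho'(-1)$ of the dual torus is conjugate in $\widehat M_1$ to an element $n$ that is antidiagonal in each block. Then $\beta^\vee(n)=\varrho'(\beta^\vee(-1))$. By Lemma~\ref{lem:noncompact}, $n$ acts by $-1$ on the root line of $\beta^\vee$. Since $n^{-1}\phi(\mathrm j)$ lies in the dual torus,
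\[
 \epsilon_\beta=-\beta^\vee(n^{-1}\phi(\mathrm j))=-(\omega_1\varrho')(\beta^\vee(-1)).
\]
Compare with \eqref{eq:theta}.
\end{proof}

\subsection{Proof of the archimedean formula}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
\emph{Passage to a real parabolic.} Choose a generic element of $\mathfrak a^-$ that is positive on the positive roots of $M$. It defines a parabolic $R=LU_R$, not necessarily standard, and $L$ has roots $\pm\cF$. Put $B'=(B\cap L)U_R$, with unipotent radical $N'$. The roots of $B$ that are not roots of $B'$ form a set $\Psi_-$ containing one root from each exchanged pair of $\Psi_P$.

Let $x\in\mathcal X\cap\cO$. The real structure defining $H_x$ acts on roots by $-w$, so $R$, $L$ and $T$ are defined over $\R$. The elements of $\cO\cap K$ are $K$-conjugate to $x_0$. By Lemma~\ref{lem:noncompact}, the derived group of $L_x=L\cap H_x$ is $\mathrm{SU}(1,1)^{\cF}$. Put $N_x=N\cap H_x\subset M$ and $N'_x=U_R\cap H_x$. Then
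\[
 D_x\simeq N'_x\times A^-\times\prod_{\beta\in\cF}\mathbb D_\beta,
\]
where each $\mathbb D_\beta$ is a hyperbolic plane. This gives the dimension formula.

Define
\[
 \Lambda_x(\omega)=\int_{A^-N_x\backslash H_x}\omega_x(h)\,dh,\qquad
 \Lambda'_x(\omega)=\int_{A^-N'_x\backslash H_x}\omega_x(h)\,dh
\]
on cochains for $B$ and $B'$, respectively. Since $\zeta$ is trivial on $A^-$, the integrands are densities on these quotients. By Lemma~\ref{lem:sign},
\begin{equation}\label{eq:orbitsum}
 \Lambda_G=\sum_{x\in(\mathcal X\cap\cO)/(T\cap K)}\vartheta(x)\Lambda_x .
\end{equation}
The orbit map $N_x\backslash N'_x\to(N\cap N')\backslash N'$ is open by dimension, and closed because $N'_x$ is unipotent. So it is bijective. Since $x\in K$, its Jacobian is a positive algebraic number independent of $x$. Up to this constant, $\Lambda_x=\Lambda'_x\circ\mathcal M$, where $\mathcal M:I_B(\zeta)\to I_{B'}(\zeta)$ is the standard intertwining operator.

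\emph{The exchanged pairs.} The operator $\mathcal M$ is a product of rank-one operators indexed by $\beta\in\Psi_-$. They converge absolutely for $\operatorname{Re}s>0$. Put $t=j(\beta)s$ and $h=|\langle\nu,\beta^\vee\rangle|$. In algebraic bases, the rank-one operator acts on the $\mathrm{SU}(2)$-type of dimension $2(h+l)+1$ by a nonzero algebraic multiple of
\[
 \frac{\pi}{h+t}\prod_{i=1}^{l}\frac{h+i-t}{h+i+t}.
\]
By \eqref{eq:critical}, $\pi^{-|\Psi_-|}\mathcal M$ is an algebraic isomorphism of complexes. Exterior multiplication by $y\in\mathfrak a^*$ in \eqref{eq:delorme} is the connecting map for the first-order deformation of $\zeta$ in the direction $y$. It commutes with $\mathcal M$, which is holomorphic in $\zeta$. Hence, in cohomology,
\begin{equation}\label{eq:M}
 \mathcal M(\omega_B\wedge y)=c_1\pi^{(d_P-n_{\rm fix})/2}\,\omega_{B'}\wedge y,\qquad c_1\in\Qb^\times .
\end{equation}

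\emph{The fixed roots.} View $\omega_{B'}$ as a form $\omega_L$ on the symmetric space of $L$ with values in a Kostant constituent $W_1\otimes W_2$ for $U_R$. Restriction to the top exterior power of $\operatorname{Lie}N'_x$, followed by $b_x$, gives an algebraic linear form $b'_x$ on $W_1\otimes W_2$. We claim that it is nonzero. Use the real structure and $b_x$ to identify $\overline{V_\lambda}$ with $V_\lambda^\vee$. Then $b'_x$ is the restriction of the perfect cup-product pairing
\[
 H^\bullet(\mathfrak u_R,V_\lambda)\times H^\bullet(\mathfrak u_R,V_\lambda^\vee)\longrightarrow H^{\rm top}(\mathfrak u_R,\C).
\]
Under this identification, the normalized infinitesimal characters of $W_1$ and $W_2$ are $-\nu-\kappa$ and $-w(\nu-\kappa)=\nu+\kappa$. Kostant's decomposition is multiplicity free, so these two constituents are paired with each other. This proves the claim.

For $\beta\in\cF$ put $t=j(\beta)s\in\Z_{>0}$. The corresponding $\SL_2(\C)$ acts through $\Sym^{t-1}\otimes\overline{\Sym^{t-1}}$. Up to a nonzero algebraic scalar, $b'_x$ is the product of the forms induced by $\operatorname{diag}(1,-1)$. In coordinates $(z,r)$ on hyperbolic three-space, the $\beta$-factor of $\omega_L$ is
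\[
 dz\wedge d\bar z\otimes(ze_1+e_2)^{t-1}\otimes(\bar z\bar e_1+\bar e_2)^{t-1},
\]
and $\mathbb D_\beta$ is the hemisphere $|z|^2+r^2=1$. Its integral is
\begin{equation}\label{eq:disc}
 \int_{|z|<1}(|z|^2-1)^{t-1}\,dz\wedge d\bar z=\pm\frac{2\pi i}{t}.
\end{equation}
For a general section the corresponding integral is dominated by that of $(1-|z|^2)^{\operatorname{Re}t/2-1}$. This proves the convergence assertion. Since $\omega_L$ has top degree on the discs,
\begin{equation}\label{eq:prime}
 \Lambda'_{x_1}(\omega_{B'}\wedge y)=c_2\pi^{n_{\rm fix}}\,y|_{\mathfrak a^-},\qquad c_2\in\Qb^\times,
\end{equation}
where $y|_{\mathfrak a^-}$ is evaluated on a rational basis. The same calculation for $M$ has no intertwining operator and no discs. It gives $\Lambda_M(\omega_M\wedge y)=c_3\vartheta(x_1)\,y|_{\mathfrak a^-}$ with $c_3\in\Qb^\times$.

\emph{The sum over orbits.} The Weyl group of $L$ acts transitively on the index set of \eqref{eq:orbitsum}. Indeed, let $x$ and $x\cdot g$ lie in $\mathcal X\cap\cO$. Then $(R,L)$ and its conjugate by $g$ are real parabolic pairs of $H_x$ of the same type. They are conjugate under $H_x$, so we may take $g\in L$. Now $T$ and $gTg^{-1}$ define Cartan subgroups of $L_x$ that are compact modulo the center. They are conjugate under $L_x$, so we may take $g$ to normalize $T$.

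Let $\dot s_\beta$ be the image of $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ in the $\SL_2$ of $\beta\in\cF$. By Lemma~\ref{lem:noncompact}, $x\cdot\dot s_\beta=x\beta^\vee(-1)$. The element $\dot s_\beta$ preserves the hemisphere and reverses its orientation. It multiplies the form induced by $\operatorname{diag}(1,-1)$ by $(-1)^{t-1}$. So replacing $x$ by $x\cdot\dot s_\beta$ multiplies \eqref{eq:disc} by $(-1)^t$. By Lemma~\ref{lem:sign} and \eqref{eq:critical}, it also multiplies $\vartheta(x)$ by $(-1)^t$. All terms of \eqref{eq:orbitsum} are therefore equal on cohomology. Equations \eqref{eq:M} and \eqref{eq:prime} complete the proof.
\end{proof}

\section{Global cycles and relative Eisenstein classes}\label{sec:global}

We choose cycles that stay away from the boundary faces on which the Eisenstein class has a constant term. Their periods are then pairings with a relative cohomology class.

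\begin{theorem}[The graded product]\label{thm:product}
Let $s_0>\theta$ be upper critical, and suppose that $\sigma_i\not\simeq\sigma_i\otimes\eta$ for all $i$. Assume that infinitely many places have type I or II at $s_0$. Then $\cR^S$ is holomorphic at $s_0$, and
\[
 \cR^S(s_0)\in\pi^{-[F:\Q](d_P+n_{\rm fix})/2}\,\Qb .
\]
\end{theorem}

The unramified local factors at $s_0$ lie in $\Qb^\times$, so we may enlarge $S$ freely. The proof is completed in Section~\ref{sec:proof}.

\subsection{The cycles and a bound for their periods}
Take the products over all real places of the objects of Section~\ref{sec:real}, formed at $s_0$. For a neat level $K_f\subset\prod_vK_v$, put
\[
 \cS=G(E)\backslash G(\A_E)/A_GK_\infty K_f,
\]
where $A_G$ is the positive rational split center. All cohomology has coefficients in the local system attached to $V$, and so has an algebraic structure. Automorphic forms must be multiplied by $|\cdot|^{\kappa_0}$ to give differential forms. We suppress this twist and normalize norms and Hecke operators accordingly. On the cycles below it only multiplies the weights by algebraic numbers. The same convention applies to $M$.

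Put $d=\dim D_x$. For a $K_f$-invariant $\Phi\in C_c^\infty(X(\A_{F,f}))$, define
\[
 Z(\Phi)=\operatorname{vol}(K_f)\sum_{(x,g)}\Phi(x\cdot g)\,[\Gamma_{x,g}\backslash D_x\times\{g\}]\otimes b_x .
\]
The sum runs over the $G(E)$-orbits of pairs in $(X(F)\cap\cO)\times G(\A_{E,f})/K_f$, and $\Gamma_{x,g}$ is the stabilizer. There are finitely many nonzero terms, each mapping properly to $\cS$. So $Z(\Phi)$ is a Borel--Moore cycle of dimension $d$, algebraic when $\Phi$ is. For a Hecke operator $\sT$ with transpose $\sT^\vee$, one has $\int_{Z(\Phi)}\sT\omega=\int_{Z(\sT^\vee\Phi)}\omega$.

Extend the modulus characters $\delta_R$ to $G(\A_E)$ by the Iwasawa decomposition. Let $r$ be the semisimple rank of $G$.

\begin{lemma}[Period bound]\label{lem:bound}
Let $2<p\le3$. If a $d$-form is bounded by $\delta_B^{1/p}$ on the part of a Siegel set lying over $Z(\Phi)$, its integral over $Z(\Phi)$ converges and is $O_\Phi((p-2)^{-r})$. In particular,
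\[
 \Bigl|\int_{Z(\Phi)}\omega\Bigr|\ll_\Phi(p-2)^{-r}\,\|\omega\|_p,
\]
where $\|\cdot\|_p$ is the $L^p$ Sobolev norm of a fixed large order.
\end{lemma}

\begin{proof}
Let $P_0$ be a minimal $F$-parabolic of $H_x$. A Siegel set for $P_0$ lies in a Siegel set for a Borel subgroup of $G_E$ contained in $P_{0,E}$. On the split center of a Levi subgroup of $P_0$, the modulus of this Borel subgroup is $\delta_{P_0}^2$. So the integral is bounded by that of $\delta_{P_0}^{2/p-1}$ over a translate of the positive chamber, which has dimension at most $r$. For the last assertion, a unit ball around a point $g$ of a Siegel set maps to the quotient with multiplicity $O(\delta_B(g))$. Sobolev's inequality therefore gives $|\omega|\ll\delta_B^{1/p}\|\omega\|_p$.
\end{proof}

\subsection{Choice of data and unfolding}
Let $Q$ be the standard parabolic associate to $P$ under $w_Gw$. The global intertwining operator $M(s)$ takes $I(s)$ to the corresponding representation $I_Q(-s)$.

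By \cite{Clozel} and strong multiplicity one, the cuspidal classes of $\Sigma$ form an algebraic Hecke summand of the compactly supported cohomology of the Levi space. It is the tensor product of the archimedean cohomology with an algebraic model of $\Sigma_f$. The space $\mathfrak a^-$ lies in the derived algebra of $M$, so $\Lambda_M$ stays nonzero after the split center is removed. We can thus choose an archimedean cocycle $a_\infty$ with $\Lambda_M(a_\infty)\ne0$ such that $a_\infty\otimes\varphi$ has an algebraic class for every algebraic $\varphi\in\Sigma_f$. Choose the finite data as follows.

\begin{enumerate}
\item[(a)] Enlarge $S$ to contain, for each $\psi\in\Xi\setminus\{1\}$, a separate unramified place $v_\psi$ with $\sigma_{v_\psi}\not\simeq\sigma_{v_\psi}\otimes\psi$. At each finite $v\in S$, choose algebraic $\varphi_v$ and $\Phi_v^M$ with
\[
 C_v=\int\alpha_{v,y}(\varphi_v)\Phi_v^M(y)\,dy\ne0 .
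\]
At $v_\psi$, arrange that the integral twisted by $\psi$ vanishes. This is possible because the $\Omega^M(y;\cdot)$ separate Satake parameters. Let $(f_{v,s},\Phi_{v,s})$ be the open-cell data attached to $\varphi_v$ and $|y|^{-s\gamma}\Phi_v^M$. Fix one such place $v_0$, with level $K'_{v_0}$ small enough to ensure neatness.

\item[(b)] Suppose that infinitely many places have type I. At one of them, $v_1$, apply Lemma~\ref{lem:descent} to $I_Q(-s_0)$ with $R=Q$ and $\sT_L=1$. The required finiteness holds because $|z_\beta|\ne1$ on $\Psi_P$. This gives $\sT$, $\Phi_{v_1}$ and a level $K'_{v_1}$. Put $f_{v_1,s}=\sT f^\circ\in I_{v_1}(s)$. Let $S'$ consist of one other place of type I.

\item[(c)] Otherwise infinitely many places have type II. At two of them put $f_{v,s}=\sT_vf^\circ$, and choose an algebraic $\Phi_v$ with $\int\Phi_v\cdot\sT_v\Omega\ne0$. Let $S'$ consist of $4r+4$ further places of type II. At these put $f_{v,s}=f^\circ$ and $\Phi_v=\sT_v^\vee\Phi'_v$, with $\Phi'_v$ algebraic and $\int\Phi'_v\cdot\sT_v\Omega\ne0$.
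\end{enumerate}

At all other finite places use $f^\circ$ and $1_{X(\cO_v)}$. At infinity use the flat extension of the cocycle $\omega_P\wedge a_\infty$. Let $f_s$ be the resulting form and $\cE(s)$ its Eisenstein series. Put $Z_s=Z(\Phi_s)$ and $Z=Z_{s_0}$. The cycle $Z$ is algebraic, and $Z_s$ is a finite combination of fixed cycles with entire coefficients.

The only constant terms of $\cE(s)$ are $f_s$ along $P$ and $M(s)f_s$ along $Q$. The series is holomorphic at $s_0$. In case (b), a pole would give a square-integrable residue with a nonunitarizable local component. In case (c), $M(s)$ has at most a simple pole \cite[IV.3]{MW}. The spherical vector of $I_{Q,v}(-s_0)$ generates the Langlands quotient of $I_v(s_0)$, so each of the two operators $\sT_v$ contributes a zero. Thus $M(s)f_s$ vanishes at $s_0$ in case (c). Write $\cE=\cE(s_0)$, a closed $d$-form.

Let $\mathcal U_P$ be the set of $g\in G(\A_E)$ with $g_{v_0}\in P(E_{v_0})K'_{v_0}$. In case (b) define $\mathcal U_Q$ in the same way at $v_1$. In case (c) let it be empty. The two constant terms of $\cE$ are supported on $\mathcal U_P$ and $\mathcal U_Q$. Call a cycle \emph{adapted} if it is obtained from some $Z_s$ by a spherical Hecke operator at $S'$.

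\begin{lemma}[Bounded height]\label{lem:height}
Let $R$ be $P$ or $Q$. If $g\in\mathcal U_R$ lies on the component of an adapted cycle indexed by $x\in X(F)$, then $x\in X_R(F)$. Moreover, $\delta_R(g)$ is bounded by a constant depending only on the cycle.
\end{lemma}

\begin{proof}
The first assertion follows from the support and invariance of $\Phi$ at $v_0$ or $v_1$. Let $\Delta$ be the highest matrix coefficient of the representation of highest weight $2\rho_R$. It is regular on $X$ and nonzero on $X_R$, so $|\Delta(x)|_{\A_F}=1$. Write $g=ulk$ by the Iwasawa decomposition. Then $\delta_R(g)=|\Delta(x\cdot ul)|_{\A_F}$, and $x\cdot ul$ lies in a fixed compact set.
\end{proof}

\begin{proposition}[The period of the Eisenstein class]\label{prop:unfold}
The function $\cR^S$ is holomorphic at $s_0$, and there is $c\in\Qb^\times$ with
\[
 \int_Z\cE=c\,\pi^{[F:\Q](d_P+n_{\rm fix})/2}\,\cR^S(s_0).
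\]
\end{proposition}

\begin{proof}
On a Siegel set, $\cE(s)-f_s-M(s)f_s$ is rapidly decreasing \cite[I.2.12]{MW}. By Lemma~\ref{lem:height} and cuspidality, $f_s$ is rapidly decreasing over the cycle. For $\operatorname{Re}s>0$, cuspidality gives $M(s)f_s=O(\delta_B^{1/p})$ for some $p>2$. These bounds are locally uniform away from poles. By Lemma~\ref{lem:bound}, $\int_{Z_s}\cE(s)$ is meromorphic for $\operatorname{Re}s>0$ and holomorphic at $s_0$.

For large $\operatorname{Re}s$, unfold the Eisenstein series. By Lemma~\ref{lem:height}, only $X_P(F)=X_M(F)\cdot U(E)$ contributes. The Iwasawa decomposition gives
\[
 \int_{\prod K_v}\int_{M(E)\backslash M(\A_E)}f_s(mk)\sum_{y\in X_M(F)}\int_{U(\A_E)}\Phi_s(y\cdot muk)\,du\,dm\,dk .
\]
Here the archimedean component of $\Phi_s$ is the Dirac mass at $x_0$, and $f_s$ is contracted with the tangent polyvector and $b_{x_0}$. To check absolute convergence, bound the cusp form by a constant. The groups $M_y$ all have the same Tamagawa number, so the majorant is an Euler product. Its factors at almost all places are normalized integrals of a large power of $|\Delta|$ over $X(\cO_v)$, and these are $1+O(q_v^{-2})$.

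Apply Theorem~\ref{thm:FLO}(1). By \eqref{eq:cell}, the places $v_\psi$ remove all terms with $\psi\ne1$. By \eqref{eq:unramified}, the remaining term is
\[
 \Lambda_G(s)\cdot\prod_{v\in S,\ v\nmid\infty}C_v\cdot\cR^S(s)\cdot B(s).
\]
Here $\Lambda_G(s)$ is the product of the integrals \eqref{eq:LambdaG}. The factor $B(s)$ is the product of the integrals $\int\Phi\cdot\sT\Omega$ at the places in (b) or (c). It is entire, and $B(s_0)\in\Qb^\times$. Theorem~\ref{thm:real} evaluates $\Lambda_G(s_0)$ and shows that it is nonzero. So $\cR^S$ is holomorphic at $s_0$.

It remains to show that the nonzero number $\Lambda_M(a_\infty)\prod_vC_v$ is algebraic. By Theorem~\ref{thm:FLO}(1), with the same measures on the groups $M_x$, it is the integral of $a_\infty\otimes\bigotimes_v\varphi_v$ over the Levi cycle attached to $x_1$ and $\bigotimes_v\Phi_v^M$, with spherical data outside $S$. Rapidly decreasing forms compute compactly supported cohomology \cite[Theorem~5.2]{Borel}. So this integral is the pairing of an algebraic compactly supported class with an algebraic cycle.
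\end{proof}

\subsection{Relative classes}
For $R=P,Q$, the geodesic action and the height $\delta_R$ identify $R(E)\backslash\mathcal U_R/A_GK_\infty K_f$ with $Y_R\times\R_{>0}$. Here $Y_R$ is a union of open codimension-one faces of the Borel--Serre boundary. Put $Y=Y_P\cup Y_Q$. By Lemma~\ref{lem:height}, adapted cycles map properly to the manifold with boundary $\cS\cup Y$. They therefore pair with $H^d_c(\cS\cup Y)$. The spherical Hecke algebra at $S'$ acts on this space and on $H_c^d(Y)$, compatibly with restriction.

The nilmanifold fibration decomposes $H_c^d(Y)$ over $\Qb$ into Hecke-stable Kostant summands \cite{Schwermer}; see also \cite[\S5.7]{HJ}. A class in one summand is represented by the product of a compactly supported Levi form and a Kostant cocycle. Its pullback to $Y_R\times\R_{>0}$ has size $\delta_R^c$, where $c$ is determined by the central weight of the summand. Let $H^-\subset H_c^d(Y)$ be the sum of the summands with $c<1/2$.

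Call a form on $Y_R\times\R_{>0}$ \emph{tame} if it is invariant under $U_R$ and rapidly decreasing along the Levi space, with all derivatives, locally uniformly in the height. Fix a smooth function $h$ of the height that is zero up to a large value and one near infinity. For a tame form $b$, let $\Ps(b)$ be the sum of the translates of $hb$ over $R(E)\backslash G(E)$.

\begin{lemma}[Integrals as relative pairings]\label{lem:relative}
Let $b$ be a closed tame $d$-form on $Y\times\R_{>0}$. Let $\omega$ be a closed form on $\cS$ such that $\omega-\Ps(b)$ is rapidly decreasing. Then there is $\mathfrak e\in H_c^d(\cS\cup Y)$ restricting to the class of $b$, with $\langle\mathfrak e,Z'\rangle=\int_{Z'}\omega$ for every adapted cycle $Z'$.
\end{lemma}

\begin{proof}
A homotopy in the height and Borel's theorem on the Levi space give $b=b_c+db'$. Here $b'$ is tame and $b_c$ is the pullback of a compactly supported form on $Y$. The sum of the translates of $dh\wedge b'$ is rapidly decreasing, since $dh$ has compact support in the height. Hence $\omega-\Ps(b_c)-d\Ps(b')$ is rapidly decreasing, with compactly supported differential. By Borel's theorem on $\cS$, it equals $\omega_c+d\omega'$, with $\omega_c$ compactly supported and $\omega'$ rapidly decreasing.

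Let $\mathfrak e$ be the class of $\Ps(b_c)+\omega_c$. This form differs from $\omega$ by $d(\Ps(b')+\omega')$. By Lemma~\ref{lem:height}, only bounded heights contribute to $\Ps(b')$ on $Z'$. So the primitive is rapidly decreasing there, and Stokes' theorem applies.
\end{proof}

Let $\tau$ be the character by which the spherical Hecke algebra at $S'$ acts on $\cE$. It is algebraic.

\begin{lemma}[Substitute for the Manin--Drinfeld principle]\label{lem:MD}
Suppose that $\mathfrak e\in H^d_c(\cS\cup Y)$ lies in the generalized $\tau$-eigenspace and restricts to an element of $H^-$. Then $\langle\mathfrak e,Z\rangle=0$.
\end{lemma}

\begin{proof}
Represent $\mathfrak e$ by $\omega=\Ps(b_c)+\omega_c$, where $b_c$ is a Kostant representative as above and $\omega_c$ has compact support in $\cS$. The volume density near $Y_R$ is $\delta_R^{-1}$. So $\|\omega\|_p$ is bounded for $p$ in some interval $[2,p_0]$ with $p_0>2$.

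Let $\sT_1,\dots,\sT_l$ generate the spherical Hecke algebra at $S'$. Put
\[
 \sN=\varepsilon\sum_i(\sT_i-\tau(\sT_i))^*(\sT_i-\tau(\sT_i)),
\]
where $\varepsilon>0$ is small enough that $0\le\sN\le1$ on $L^2$. In case (b) put $\sT_0=1$, and in case (c) put $\sT_0=\prod_{v\in S'}\sT_v$. In both cases there is a cycle $Z'$, at a possibly smaller level, such that $\int_Z\omega'=\int_{Z'}\sT_0\omega'$. We claim that
\begin{equation}\label{eq:decay}
 \|\sT_0(1-\sN)^n\|_{L^2\to L^2}\ll n^{-r-1}.
\end{equation}

In case (b), $\tau$ is not in the joint spectrum on $L^2$, since its spherical function is not positive definite. So $\sN$ is bounded below, and the decay is exponential. In case (c), each $\sT_v^*\sT_v$ is spherical and is killed by $\tau$. It is therefore $O(\sN^{1/2})$ on the compact joint spectrum. The square of the norm in \eqref{eq:decay} is then at most a constant times $\sup_{0\le t\le1}t^{2r+2}(1-t)^{2n}$. This proves \eqref{eq:decay}.

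The operator norm on $L^\infty$ grows at most exponentially in $n$. By interpolation, \eqref{eq:decay} also holds on $L^p$ for $p=2+1/n$. Hecke operators commute with derivatives, so Lemma~\ref{lem:bound} gives
\[
 \langle(1-\sN)^n\mathfrak e,Z\rangle=\int_{Z'}\sT_0(1-\sN)^n\omega=O(1/n).
\]
The left side is a polynomial in $n$, because $\sN$ is nilpotent on $\mathfrak e$. It is therefore zero. Take $n=0$.
\end{proof}

\subsection{Proof of the product theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $b$ be the sum of the two constant terms of $\cE$. The truncation $\cE-\Ps(b)$ is rapidly decreasing \cite[I.2.13]{MW}. Let $\mathfrak e$ be the class given by Lemma~\ref{lem:relative}.

The class $[f_{s_0}]\in H_c^d(Y)$ is algebraic, by the choice of $a_\infty$ and of the finite sections. The second constant term is an eigenform for the split center of the Levi subgroup of $Q$, with character $\delta_Q^c$ and $c<1/2$. By Cartan's homotopy formula, its components of every other central weight are exact. So its class lies in $H^-$, and
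\[
 \mathfrak e|_Y\equiv[f_{s_0}]\pmod{H^-}.
\]
For a spherical Hecke operator $\sT$ at $S'$, Lemma~\ref{lem:relative} gives $\langle\sT\mathfrak e,Z\rangle=\tau(\sT)\int_Z\cE$. We may therefore replace $\mathfrak e$ by its projection to the generalized $\tau$-eigenspace. This changes neither its pairing with $Z$ nor its restriction modulo $H^-$.

That eigenspace, and its map to $H_c^d(Y)/H^-$, are defined over $\Qb$. So it contains an algebraic class $\mathfrak e_0$ with the same image as $\mathfrak e$. By Lemma~\ref{lem:MD},
\[
 \int_Z\cE=\langle\mathfrak e,Z\rangle=\langle\mathfrak e_0,Z\rangle\in\Qb .
\]
Proposition~\ref{prop:unfold} now gives the theorem.
\end{proof}

\section{Separation of the grades and the exterior cube}\label{sec:grades}

Each higher grade is the first grade of a smaller group. This isolates $r_1$ in Theorem~\ref{thm:product}, and variation of $\eta$ then gives the comparison of all quadratic twists.

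\subsection{Proof of the main theorems}

\begin{proposition}[The first grade]\label{prop:single}
Theorem~\ref{thm:one} holds for those $\eta$ with $\sigma_i\not\simeq\sigma_i\otimes\eta$ for all $i$. For $s=1/2$, the finite set in part~(2) can be chosen uniformly for all quadratic twists of $r_1$.
\end{proposition}

\begin{proof}
For $j\ge2$, the grades divisible by $j$ form a reductive subalgebra of the dual Lie algebra. Its simple factor containing grade $j$ gives a datum with graded representations $r_j,r_{2j},\dots$ \cite{ShahidiBook}. It has fewer grades, and the same fixed roots in those grades. The number $js$ is upper critical for it, and its exponent bound is at most $j\theta$.

By induction on the number of grades, the factor of \eqref{eq:quotient} in each grade $j\ge2$ is an algebraic multiple of the predicted power of $\pi$. Proposition~\ref{prop:auxiliary} and Theorem~\ref{thm:product} give the same for the whole product. It remains to check that the factors with $j\ge2$ are nonzero.

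They are quotients of absolutely convergent Euler products, except for the numerator $L^S(1,\sigma,r_2\otimes\eta)$ when $s=1/2$. Shahidi's nonvanishing theorem \cite[Theorem~5.1]{Shahidi81} says that $\prod_kL^S(1+kt,\sigma,r_{2k}\otimes\eta^k)$ does not vanish at $t=0$. Grades $4$ and $6$ occur only in $F_4$, $E_7$ and $E_8$. Up to twists and duals, they are standard representations of $\GL_3$, $\GL_5$ or $\GL_7$, the tensor product for $\GL_3\times\GL_5$, or the exterior square of $\GL_5$. The corresponding partial $L$-functions are holomorphic at $1$; for the last one see \cite{JS}. Hence $L^S(1,\sigma,r_2\otimes\eta)\ne0$.

A quadratic twist does not change the even grades, and the odd grades $j\ge3$ fall under part~(1). The uniformity follows from the last assertion of Proposition~\ref{prop:auxiliary}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Fix $s$ as in Theorem~\ref{thm:two}. For pairs $(m,\xi)$ satisfying its hypotheses, put
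\[
 A(m,\xi)=\pi^{-em}L^S(m,\sigma,r_1\otimes\xi).
\]
Up to $\Qb^\times$, this is independent of $S$. Suppose that $(m,\xi\eta)$ and $(m+1,\xi)$ are two such pairs. By \eqref{eq:critical}, $m$ is upper critical for the twist by $\xi$. Proposition~\ref{prop:single} gives
\begin{equation}\label{eq:step}
 A(m,\xi\eta)\in A(m+1,\xi)\,\Qb
\end{equation}
for all totally odd $\eta$ outside a finite set that does not depend on $\xi$.

If $m>1+\theta$, both values are nonzero. There are infinitely many quadratic characters of each signature. So any two characters at one of the levels $m$, $m+1$ are linked by \eqref{eq:step} to a common character at the other level. Since $s>1+\theta$, it follows that all $A(m,\xi)$ with $m>1+\theta$ agree modulo $\Qb^\times$. One more application of \eqref{eq:step} treats $m=1/2$. This proves Theorem~\ref{thm:two}. Its case $k=1$ is part~(1) of Theorem~\ref{thm:one} for every $\eta$. Part~(2) is Proposition~\ref{prop:single}.
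\end{proof}

\subsection{The exterior cube}

\begin{proposition}[Upper critical points of the exterior cube]\label{prop:cube}
Let $r_1=\Lambda^3\otimes\chi$ on $\GL_n$, and let $\nu_{v,1}>\dots>\nu_{v,n}$ be the exponents of $\sigma$ at a real place $v$. A number $s>0$ is upper critical exactly when $s+1$ is critical for $r_1$ and the following conditions hold at every real place.
\[
\begin{array}{cll}
\toprule
n&\text{Further conditions}&e/[F:\Q]\\
\midrule
6&\text{none}&10\\
7&2s<\nu_{v,3}&19\\
8&3s<\nu_{v,4},\quad 2s<|\nu_{v,i}+\nu_{v,l}|\ \text{ for } i<l,\ i+l\ne9&28\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
The higher grades are $r_2=\Lambda^6\otimes\chi^2$ and, for $n=8$, $r_3=\Std\otimes\det\otimes\chi^3$. All exponents are congruent modulo $\Z$ to one number $a\in\frac12\Z$. Integrality in grade one gives $s\equiv a$, which implies integrality in the higher grades. Each fixed line of $\Lambda^6$ is the product of the determinants of three two-dimensional Weil blocks. Its sign is $(-1)^{2a+1}=-(-1)^{2s}$, as \eqref{eq:critical} requires. Grade three has no fixed line. The inequalities in the table are those of \eqref{eq:critical} for the exchanged pairs. Finally, $\Lambda^3$ has dimension $20$, $35$, $56$, with $0$, $3$, $0$ fixed roots.
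\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
The exponents of $\Lambda^3$ are $\pm a_i$ and $\pm a_1\pm a_2\pm a_3$, so the positive critical points are $\frac12,\dots,h$. By Proposition~\ref{prop:cube}, $s=h-1>1$ is upper critical for every twist. Apply Theorem~\ref{thm:two} to $\Lambda^3\otimes\chi$ and to its twist by one odd quadratic character.
\end{proof}

\end{document}
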